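\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}_2^n}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bxi}{\bm{\xi}}
\newcommand{\bnu}{\bm{\nu}}
\newcommand{\bchi}{\bm{\chi}}
\newcommand{\bDelta}{\bm{\Delta}}
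\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}

\title{Uniform Recovery under Discontinuous Links:\\
A Short Proof via Crossing Counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a structured signal is observed through a Gaussian matrix
followed by an unknown link function, which is piecewise Lipschitz with
separated jumps. Abdalla, Balan and Chen \cite{ABC} recently proved that
projected gradient descent and the generalized Lasso recover all such
signals simultaneously. For sparse vectors, their rate is within
logarithmic factors of the rate for one fixed signal. We give a short
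proof of their theorem, for convex sets and cones at once, with the same
error bound and slightly weaker hypotheses. The proof counts the jumps
that each measurement crosses when the signal is perturbed. The counts
are integers, so their sum is at most their sum of squares. Because of
this, Chevet's inequality controls both the counts and the error they
cause. No exceptional sets of measurements, order statistics or generic
chaining are needed. As a by-product, we remove the extra logarithmic
factors in sparse recovery for every link in the class, with a constant
that depends on the link.
\end{abstract}

\section{Introduction}
Let $\calX$ be a set of structured signals in the unit sphere
$\mathbb{S}^{n-1}$. The problem is to estimate $\bx\in\calX$ given the
sensing vectors $\ba_i$ and the numbers
\begin{equation}\label{model}
    y_i=f_i(\ba_i^\top\bx),\qquad i=1,\dots,m,
\end{equation}
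when the links $f_i$ are unknown. A recovery guarantee is
\emph{nonuniform} if the event on which it holds may depend on $\bx$,
and \emph{uniform} if one event serves all of $\calX$. Uniformity is
hardest to obtain for discontinuous links, where a tiny change of $\bx$
can change an observation by a whole jump. This paper simplifies the
proof of the uniform guarantee of \cite{ABC} for such links.

\subsection{The Estimators and Earlier Guarantees}
Write $\|X\|_{\psi_2}=\inf\{u>0:\E\exp(X^2/u^2)\le2\}$. The model is
that of \cite{ABC}.

\begin{assumption}\label{as:model}
The matrix $\bA\in\R^{m\times n}$, with rows $\ba_i^\top$, has i.i.d.\
$N(0,1)$ entries. The links $f_i$ are independent of $\bA$ and are
i.i.d.\ copies of a possibly random $f:\R\to\R$. For $g\sim N(0,1)$
independent of $f$, both
\[
    \mu:=\E[f(g)g]\qquad\text{and}\qquad
    \sigma:=\|f(g)-\mu g\|_{\psi_2}
\]
are positive and finite. The vector $\by$ is given by \eqref{model}.
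\end{assumption}

Fix a closed set $\calK\supset\mu\calX$, and let $P_\calK$ send each
vector to a nearest point of $\calK$. The generalized Lasso and
projected gradient descent (PGD) estimate $\mu\bx$ by
\begin{gather}
    \hat\bx_{\rm GL}\in\arg\min_{\bu\in\calK}\|\bA\bu-\by\|_2^2,
    \label{lasso}\\
    \bx_{\ell+1}=P_\calK\Big(\bx_\ell-\frac1m\bA^\top(\bA\bx_\ell-\by)\Big),
    \qquad \bx_0\in\calK.\label{pgd}
\end{gather}

We write $\Ball$ for the Euclidean unit ball and $\bg$ for a standard
Gaussian vector. The Gaussian width of $\calT$ is
$\omega(\calT)=\E\sup_{\bv\in\calT}\langle\bg,\bv\rangle$, and
$\omega_r(\calT)=\omega(\calT\cap r\Ball)$. The least size of a
Euclidean $r$-net of $\calX$ with points in $\calX$ is
$\calN(\calX;r)$. The constants $C,c>0$, and those hidden in
$\lesssim$, are universal.

For a fixed $k$-sparse signal and a perfectly tuned $\ell_1$ constraint,
Plan and Vershynin \cite{PV16} bounded the error of \eqref{lasso} by
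$O(\sigma\sqrt{k\log(en/k)/m})$. Oymak and Soltanolkotabi \cite{OS}
obtained the counterpart for \eqref{pgd}. Genzel and Stollenwerk
\cite{GS} proved uniform guarantees, but for discontinuous links such as
the modulo function their error decays as $m^{-1/4}$. Abdalla, Balan and
Chen \cite[Theorems 2.3 and 2.7]{ABC} restored the decay $m^{-1/2}$, up
to logarithms, for piecewise Lipschitz links with separated jumps. We
know of no other proof of these two theorems.

\subsection{The Difficulty Caused by Jumps}
The proof in \cite{ABC} compares each signal $\bx$ with a nearby point
$\bp$ of a net. It declares a measurement exceptional if
$\ba_i^\top\bp$ is close to a jump or if $\ba_i^\top(\bx-\bp)$ is large.
It then bounds the number of exceptional measurements of each kind, their
worst-case contribution, and a correction for measurements that cross
several jumps. This takes five applications, at three scales, of an
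order-statistics theorem of Dirksen and Mendelson \cite{DM}. The net
points and the linear part of the gradient are handled by Mendelson's
theorem on product processes \cite{Men}, which rests on generic
chaining. Finally, there are separate reductions for PGD with a convex
set, for PGD with a cone, and for the generalized Lasso.

\subsection{Our Contributions}
We replace the analysis of exceptional measurements by one
deterministic observation. Let $\nu_i$ be the number of jumps of $f_i$
between $\ba_i^\top\bp$ and $\ba_i^\top\bx$. The error due to the jumps,
in a direction $\bv$, is at most the jump size times
\[
    \sum_i\nu_i|\ba_i^\top\bv|.
\]
The same sum with $\bv=\bx-\bp$ controls $\|\bnu\|_2^2$, because
crossing many jumps requires a large displacement. Chevet's inequality
bounds such sums in terms of $\|\bnu\|_1$ and $\|\bnu\|_2$. Since $\bnu$
has integer entries, $\|\bnu\|_1\le\|\bnu\|_2^2$, and the resulting
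inequality bounds $\bnu$ (Lemma \ref{lem:cross}). The argument works at
one scale and makes no distinction between single and multiple
crossings.

The remaining steps also become shorter. One contraction inequality
covers convex sets and cones, and it covers the generalized Lasso as a
fixed point of PGD. The outside inputs are the classical inequalities of
Bernstein, Chevet and Gordon, and Gaussian concentration. The proof uses
no result of \cite{ABC}.

Several ingredients are borrowed. From \cite{ABC} we keep the reduction
to a multiplier process, the net, and the indicator of being near a
jump. Nets were used in this way for particular links in
\cite{OR,XJ,DM}. The closest of these to our argument is the work of
Oymak and Recht \cite{OR}, who count sign changes using order statistics
and Gaussian comparison. The conditioning in Lemma \ref{lem:fixed} comes
from \cite{PV16}, and the width estimate in Lemma \ref{lem:W} is known
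from \cite{PV13}. Lemma \ref{lem:step} is a form of the projection
arguments in \cite{PVY,ORS,OS,ABC}. What we believe to be new is the use
of integrality in Lemma \ref{lem:cross} and the resulting short proof.

\paragraph{Outline.} Section \ref{sec:main} states the results, Section
\ref{sec:proof} proves the main theorem, and Section \ref{sec:disc}
contains closing remarks. Appendix \ref{app:log} proves the by-product
on logarithmic factors. Appendix \ref{app:tools} states the classical
inequalities.

\section{Main Results}\label{sec:main}
Let $\calD_f$ be the set of discontinuities of $f$, with
$\dist(a,\varnothing)=\infty$. The class of links is that of
\cite[Assumption 2.1]{ABC}.

\begin{assumption}\label{as:link}
For some $\gamma,\tau\ge0$ and $\beta\in(0,\infty]$, each realization of
$f$ has these properties.
\begin{enumerate}
    \item[(C1)] On each open interval that avoids $\calD_f$, the function
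    $f$ is $\gamma$-Lipschitz.
    \item[(C2)] Distinct points of $\calD_f$ are at least $\beta$ apart.
    \item[(C3)] At each point of $\calD_f$, the one-sided limits differ
    by at most $\tau$, and $f$ equals one of them.
\end{enumerate}
\end{assumption}

Put $\kappa:=2/\beta+\sqrt{2/\pi}$, where $1/\infty=0$. The next
estimate is \cite[Lemma 2.2]{ABC}, with a shorter proof.

\begin{lemma}\label{lem:ball}
For each realization of $f$ and each $\eta>0$, we have
$\mathbb{P}(\dist(g,\calD_f)\le\eta)\le\kappa\eta$.
\end{lemma}
\begin{proof}
Let $\varrho$ be the density of $g$. Each set $\{\varrho>y\}$ is an
interval, so it contains at most $1+|\{\varrho>y\}|/\beta$ points of
$\calD_f+a$. Integrating over $0<y<\varrho(0)$ gives
$\sum_{b\in\calD_f}\varrho(b+a)\le\varrho(0)+1/\beta=\kappa/2$. Now
integrate over $|a|\le\eta$.
\end{proof}

\subsection{PGD and Generalized Lasso with a Convex Set or a Cone}
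We treat two cases together:
\begin{enumerate}
    \item[(a)] $\calK$ is convex, $\phi>0$ is arbitrary, and
    $\calV:=\phi^{-1}(\calK-\mu\calX)\cap\Ball$;
    \item[(b)] $\calK$ is a cone, not necessarily convex, $\phi:=0$, and
    $\calV:=(\calK-\calK)\cap\Ball$.
\end{enumerate}

\begin{theorem}[Uniform recovery; cf.\ {\cite[Theorems 2.3 and 2.7]{ABC}}]
\label{thm:main}
Let Assumptions \ref{as:model} and \ref{as:link} hold, and let the
closed set $\calK\supset\mu\calX$ be as in (a) or (b). Given
$r\in(0,1)$, $t\ge1$ and $\zeta\in(0,1]$, put
$H:=\log\calN(\calX;r)+t^2$ and
\begin{align*}
    \delta&:=\zeta+\frac Hm+\kappa\bigg(
    \frac{\omega_r(\calX-\calX)}{\sqrt{\zeta m}}
    +r\sqrt{\log\frac e\zeta}\bigg),\\
    \mathsf B&:=\frac{\sigma(\omega(\calV)+\sqrt H)}{\sqrt m}
    +(\mu+\gamma)r
    +\tau\sqrt\delta\bigg(\frac{\omega(\calV)}{\sqrt m}
    +\sqrt{\delta\log\frac e\delta}\bigg).
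\end{align*}
Suppose that $\delta\le c$ and
$m\ge C[\omega^2(\calV)+r^{-2}\omega_r^2(\calX-\calX)]$. Then, on an
event of probability at least $1-Ce^{-ct^2}$, the following hold for
every $\bx\in\calX$.
\begin{itemize}
    \item (PGD) For all $\bx_0\in\calK$ and $\ell\ge0$,
    \[
    \|\bx_\ell-\mu\bx\|_2\le
    \max\big\{2^{-\ell}\|\bx_0-\mu\bx\|_2,\ \phi,\ C\mathsf B\big\}.
    \]
    \item (Generalized Lasso) In case (a),
    $\|\hat\bx_{\rm GL}-\mu\bx\|_2\le\max\{\phi,C\mathsf B\}$.
\end{itemize}
\end{theorem}

The proof is in Section \ref{sec:proof}. The three terms of $\mathsf B$
come from the points of an $r$-net, the Lipschitz part of the link, and
the jumps, in that order.

\begin{remark}
Case (a) contains \cite[Theorem 2.3]{ABC}, which has the same $\delta$,
$\mathsf B$ and sample size. Case (b) contains \cite[Theorem 2.7]{ABC},
which has $r\omega(\calV)$ in place of $\omega_r(\calX-\calX)$. Indeed,
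$\calX\subset\calK$ gives $\omega_r(\calX-\calX)\le r\omega(\calV)$, and
$\mathsf B$ is nondecreasing in $\delta\in(0,1]$. The conditions
$\zeta m\in\mathbb N$ and $t^2\le\zeta m\log(e/\zeta)$ of \cite{ABC} are
not needed, and the term $3\phi$ in their PGD bound becomes $\phi$.
\end{remark}

\subsection{Removing the Logarithmic Factors under General Links}
For sparse vectors, $H$ carries an extra logarithmic factor. It is
removed in \cite[Theorem 2.9]{ABC} for hard thresholding under the sign
link. Other links and the $\ell_1$ constraint are left open in
\cite[Remark 2.10]{ABC}. The following result, proved in Appendix
\ref{app:log}, covers both.

\begin{theorem}\label{thm:log}
Let Assumptions \ref{as:model} and \ref{as:link} hold, in case (a) or
(b). Suppose that $d\ge1$ satisfies
\[
    \omega(\calV)\le\sqrt d,\qquad
    \omega_r(\calX-\calX)\le r\sqrt d,\qquad
    \log\calN(\calX;r)\le d\log\frac er\qquad(0<r<1).
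\]
There is a constant $C_f$, depending only on
$(\mu,\sigma,\gamma,\tau,\beta)$, such that for $m\ge C_fd$ the
conclusions of Theorem \ref{thm:main} hold with $C_f\sqrt{d/m}$ in place
of $C\mathsf B$, with probability at least $1-Ce^{-cd}$.
\end{theorem}

\begin{remark}
For $k$-sparse signals, the standard width and covering estimates
recalled in \cite{ABC} allow $d=Ck\log(en/k)$. This holds for hard
thresholding and, with any $\phi>0$, for the perfectly tuned $\ell_1$
ball. For the sign link $C_f$ is a universal constant, which recovers
\cite[Theorem 2.9]{ABC}.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Define the residual $\bxi(\bx)\in\R^m$ and its largest correlation with
$\bA\calV$ by
\[
    \xi_i(\bx):=f_i(\ba_i^\top\bx)-\mu\ba_i^\top\bx,\qquad
    M:=\frac1m\sup_{\bx\in\calX}\sup_{\bv\in\calV}
    \langle\bxi(\bx),\bA\bv\rangle .
\]
Note that $0\in\calV$. Call $\bA$ a \emph{near-isometry on $\calT$} if
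\[
    \Big|\frac1m\langle\bA\bv,\bA\bw\rangle-\langle\bv,\bw\rangle\Big|
    \le\frac18\qquad\text{for all }\bv,\bw\in\calT.
\]
The first two lemmas are deterministic.

\begin{lemma}[Contraction]\label{lem:step}
If $\bA$ is a near-isometry on $\calV$, then both conclusions of Theorem
\ref{thm:main} hold with $4M$ in place of $C\mathsf B$.
\end{lemma}
\begin{proof}
Let one step of \eqref{pgd} take $\mu\bx+\be\in\calK$ to $\mu\bx+\be'$.
By convexity in case (a), and by scaling in case (b), we have
$\be\in\max\{\|\be\|_2,\phi\}\calV$, and likewise for $\be'$. Also
\[
    \mu\bx+\be'=P_\calK(\mu\bx+\bw),\qquad
    \bw:=\be-\frac1m\bA^\top\bA\be+\frac1m\bA^\top\bxi(\bx).
\]
Since $\mu\bx\in\calK$, we have $\|\be'-\bw\|_2\le\|\bw\|_2$, that is,
$\|\be'\|_2^2\le2\langle\be',\bw\rangle$. If $\|\be'\|_2>\phi$, then
$\be'/\|\be'\|_2\in\calV$, and so
$\|\be'\|_2\le\frac14\max\{\|\be\|_2,\phi\}+2M$. In all cases,
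\[
    \|\be'\|_2\le\max\big\{\tfrac12\|\be\|_2,\ \phi,\ 4M\big\}.
\]
Iterating gives the bound for PGD. For convex $\calK$, the first-order
optimality condition says that $\hat\bx_{\rm GL}$ is a fixed point of
\eqref{pgd}. Taking $\be'=\be$ gives its bound.
\end{proof}

It remains to bound $M$. For $\bx,\bp\in\calX$ and $\eta>0$, define the
following two vectors.
\begin{itemize}
    \item The entry $\nu_i$ of $\bnu=\bnu(\bx,\bp)$ is the number of
    points of $\calD_{f_i}$ in the closed interval with endpoints
    $\ba_i^\top\bp$ and $\ba_i^\top\bx$.
    \item The entry $\chi_i$ of $\bchi=\bchi(\bp)$ is $1$ if
    $\dist(\ba_i^\top\bp,\calD_{f_i})\le\eta$, and $0$ otherwise.
\end{itemize}
By (C1) and (C3),
\begin{equation}\label{incr}
    |\xi_i(\bx)-\xi_i(\bp)|\le(\mu+\gamma)|\ba_i^\top(\bx-\bp)|+\tau\nu_i.
\end{equation}
For $s>0$ and $\calT\subset\R^n$, let
\[
    \calZ_s:=\{\bz\in\R^m:\|\bz\|_1\le s,\ \|\bz\|_2^2\le s\},\qquad
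    W_s(\calT):=\sup_{\bz\in\calZ_s}\sup_{\bv\in\calT}
    \sum_{i=1}^m|z_i|\,|\ba_i^\top\bv|.
\]

\begin{lemma}[Crossing counts]\label{lem:cross}
Let $\eta\le\beta$. Then
\begin{equation}\label{count}
    \nu_i\le\chi_i+\frac{|\ba_i^\top(\bx-\bp)|}{\eta}
    \qquad\text{for every }i.
\end{equation}
If moreover $\|\bchi\|_2^2\le s/4$ and $W_s(\{\bx-\bp\})\le\eta s/2$,
then $\bnu\in\calZ_s$.
\end{lemma}
\begin{proof}
Starting from $\ba_i^\top\bp$, one must travel at least
$\dist(\ba_i^\top\bp,\calD_{f_i})+(\nu_i-1)\eta$ to meet $\nu_i\ge1$
discontinuities. This length is at least $(\nu_i-\chi_i)\eta$, which
proves \eqref{count}.

Put $q:=\|\bnu\|_2^2$. The entries of $\bnu$ are integers, so
$\|\bnu\|_1\le q$, and it suffices to show that $q\le s$. If $q>s$, then
$\bz:=(s/q)\bnu$ lies in $\calZ_s$ and has $\|\bz\|_2<\sqrt s$.
Multiplying \eqref{count} by $z_i$ and summing gives the contradiction
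\[
    s=\langle\bz,\bnu\rangle
    \le\|\bz\|_2\|\bchi\|_2+\frac{W_s(\{\bx-\bp\})}{\eta}
    <\frac s2+\frac s2.\qedhere
\]
\end{proof}

The next two lemmas supply the probability estimates.

\begin{lemma}\label{lem:W}
There is a universal $C_1\ge1$ such that, for $1\le s\le m$ and
$0\in\calT\subset R\Ball$, with probability at least $1-e^{-s/2}$,
\[
    W_s(\calT)\le C_1s\bigg(\frac{\omega(\calT)}{\sqrt s}
    +R\sqrt{\log\frac{em}s}\bigg).
\]
\end{lemma}
\begin{proof}
The set $\calZ_s$ is invariant under sign changes, so
$W_s(\calT)=\sup_{\bz,\bv}\langle\bz,\bA\bv\rangle$. By Chevet's
inequality (Lemma \ref{lem:chevet} with $u=\sqrt s$), this is
$\lesssim\sqrt s\,\omega(\calT)+R\,\omega(\calZ_s)+Rs$ with the stated
probability. For $\lambda\ge0$ we have
$|g_i|\le\lambda+(|g_i|-\lambda)_+$ and
$\E(|g_i|-\lambda)_+^2\le e^{-\lambda^2/2}$. Hence
$\omega(\calZ_s)\le\lambda s+(sme^{-\lambda^2/2})^{1/2}$. Take
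$\lambda^2=2\log(m/s)$.
\end{proof}

\begin{lemma}[A fixed signal]\label{lem:fixed}
Fix $\bp\in\calX$, $\eta>0$ and $1\le H\le m$. With probability at least
$1-5e^{-H}$,
\[
    \|\bchi(\bp)\|_2^2\le2\kappa\eta m+H\qquad\text{and}\qquad
    \sup_{\bv\in\calV}\langle\bxi(\bp),\bA\bv\rangle
    \lesssim\sigma\sqrt m\,\big(\omega(\calV)+\sqrt H\big).
\]
\end{lemma}
\begin{proof}
Write $\bxi=\bxi(\bp)$. Independence of the coordinates, Lemma
\ref{lem:ball} and the definition of $\sigma$ give
\[
    \E\exp\|\bchi\|_2^2\le e^{2\kappa\eta m},\qquad
    \E\exp(\|\bxi\|_2^2/\sigma^2)\le2^m.
\]
By Markov's inequality, the first claim and the bound
$\|\bxi\|_2^2\le2\sigma^2m$ each fail with probability at most $e^{-H}$.

Let $\bQ=\bp\bp^\top$. The vector $\bxi$ is determined by $\bA\bQ$ and
the links, and these are independent of $\bA(\bI-\bQ)$. Conditionally on
them, $(\bI-\bQ)\bA^\top\bxi$ has the law of $\|\bxi\|_2(\bI-\bQ)\bg$.
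Jensen's inequality gives
$\E\sup_{\bv\in\calV}\langle(\bI-\bQ)\bg,\bv\rangle\le\omega(\calV)$. So
by Gaussian concentration (Lemma \ref{lem:conc}), with probability at
least $1-e^{-H}$,
\begin{equation}\label{cond}
    \sup_{\bv\in\calV}\langle\bxi,\bA\bv\rangle
    \le\|\bQ\bA^\top\bxi\|_2+\|\bxi\|_2\big(\omega(\calV)+\sqrt{2H}\big).
\end{equation}
Finally, $\|\bQ\bA^\top\bxi\|_2=|\sum_i\xi_i\ba_i^\top\bp|$. The summands
are independent, are centered by the definition of $\mu$, and have $q$th
absolute moments at most $q!(C\sigma)^q$. By Bernstein's inequality
(Lemma \ref{lem:conc}), this term is $\lesssim\sigma\sqrt{mH}$ with
probability at least $1-2e^{-H}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\calS\subset\calX$ be a smallest $r$-net, and set
\[
    \calU:=(\calX-\calX)\cap r\Ball,\qquad
    s:=32C_1\delta m,\qquad \eta:=2C_1\delta/\kappa .
\]
For $\delta\le1/(32C_1)$, we have $\max\{8H,\zeta m\}\le s\le m$ and
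$\eta\le\beta$. Apply Gordon's inequality (Lemma \ref{lem:gordon}) to
$\calV\cup r^{-1}\calU$, whose width is at most
$\omega(\calV)+\omega(\calU)/r$. Apply Lemma \ref{lem:W} to $\calU$ and
to $\calV$, and Lemma \ref{lem:fixed} to each $\bp\in\calS$. The total
probability of failure is at most
\[
    Ce^{-cm}+2e^{-s/2}+5|\calS|e^{-H}\le C'e^{-c't^2}.
\]
Outside this event, $\bA$ is a near-isometry on $\calV\cup r^{-1}\calU$.
Moreover, by $s\ge\zeta m$ and the definition of $\delta$,
\[
    W_s(\calU)\le\frac{C_1s\delta}{\kappa}=\frac{\eta s}2,
    \qquad
    \max_{\bp\in\calS}\|\bchi(\bp)\|_2^2\le\frac s8+H\le\frac s4.
\]
Given $\bx\in\calX$, choose $\bp\in\calS$ with $\bx-\bp\in\calU$. Lemma
\ref{lem:cross} gives $\bnu(\bx,\bp)\in\calZ_s$. So \eqref{incr} and
Cauchy--Schwarz yield, for all $\bv\in\calV$,
\begin{equation}\label{split}
    \langle\bxi(\bx),\bA\bv\rangle\le\langle\bxi(\bp),\bA\bv\rangle
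    +(\mu+\gamma)\|\bA(\bx-\bp)\|_2\|\bA\bv\|_2+\tau W_s(\calV).
\end{equation}
By Lemma \ref{lem:fixed}, the near-isometry and Lemma \ref{lem:W},
respectively, the three terms are at most constant multiples of
\[
    \sigma\sqrt m\,\big(\omega(\calV)+\sqrt H\big),\qquad
    (\mu+\gamma)rm,\qquad
    \tau\Big(\sqrt{\delta m}\,\omega(\calV)
    +\delta m\sqrt{\log(e/\delta)}\Big).
\]
These add up to $m\mathsf B$. Thus $M\lesssim\mathsf B$, and Lemma
\ref{lem:step} gives the theorem.
\end{proof}

\section{Discussions}\label{sec:disc}
In the proof above, the links enter the probability estimates only at
fixed signals. Everything that must hold uniformly over $\calX$ is a
statement about the linear map $\bA$, and Lemma \ref{lem:cross} connects
the two.

\paragraph{The role of Gaussianity.} The tools \cite{DM,Men} used in
\cite{ABC} apply to sub-Gaussian matrices, whereas ours are specific to
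Gaussian ones. Nothing is lost here, since the theorems of \cite{ABC}
also assume a Gaussian matrix.

\paragraph{Dependence on the link.} The nonuniform rate of \cite{PV16}
depends on the link only through $\sigma$. We have not optimized $C_f$ in
Theorem \ref{thm:log}, and we do not claim that it is of order $\sigma$.

\appendix

\section{Proof of Theorem \ref{thm:log}}\label{app:log}
Only the first term of \eqref{split} needs a better bound. We chain
through finitely many nets, as Oymak and Recht \cite{OR} do for binary
embeddings. The symbol $\lesssim_f$ hides constants depending on
$(\mu,\sigma,\gamma,\tau,\beta)$.

Take $J=\lceil\log_2(m/d)\rceil$, $r=2^{-J}$, $t^2=d$ and $\zeta=d/m$.
Then $r\le d/m\le\delta\lesssim_f Jd/m$, so the hypotheses of Theorem
\ref{thm:main} hold for $m\ge C_fd$. On the event used in its proof, the
last two terms of \eqref{split} are
$\lesssim_fJ^{3/2}d\lesssim\sqrt{dm}$. By Lemma \ref{lem:step}, it
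suffices to show that
\begin{equation}\label{goal}
    \max_{\bp\in\calS}\sup_{\bv\in\calV}
    \langle\bxi(\bp),\bA\bv\rangle\lesssim_f\sqrt{dm}.
\end{equation}

For $1\le j\le J$, let $\calS_j\subset\calX$ be a smallest $2^{-j}$-net,
with $\calS_J=\calS$. Then $|\calS_j|\le e^{2jd}$. For $j\ge2$, assign to
each $\bp\in\calS_j$ a point $\bp'\in\calS_{j-1}$ within distance
$\varepsilon:=2^{1-j}$. Fix such a pair and put
$\bDelta:=\bxi(\bp)-\bxi(\bp')$. We have
$\|\Delta_i\|_{\psi_2}\le2\sigma$. Also $\E[\Delta_i\ba_i]=0$, because
$\E[\xi_i(\bx)\ba_i]=0$ for every unit vector $\bx$. Using \eqref{incr},
\eqref{count} and Lemma \ref{lem:ball}, now with
$\eta=\min\{\beta,1\}\sqrt\varepsilon$, we get
\[
    \E\Delta_i^2\le2(\mu+\gamma+\tau/\eta)^2\varepsilon^2
    +2\tau^2\kappa\eta\lesssim_f\sqrt\varepsilon.
\]
Let $X_i$ be either $\Delta_i$ or $\ba_i^\top\bw$, for a fixed unit
vector $\bw$. For integers $q\ge2$, Cauchy--Schwarz and the sub-Gaussian
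moment bounds give
\[
    \E|\Delta_iX_i|^q\le(\E\Delta_i^2)^{1/2}
    \big(\E\Delta_i^{2q-2}X_i^{2q}\big)^{1/2}
    \le\varepsilon^{1/4}C_f^q\,q!.
\]
Let $\bQ$ be the orthogonal projection onto the span of $\bp$ and
$\bp'$. Put $H_j:=3jd$ and $R_j:=\varepsilon^{1/8}\sqrt m+\sqrt{H_j}$.
Apply Bernstein's inequality to $\sum_i\Delta_i^2$, and to
$\sum_i\Delta_i\ba_i^\top\bw$ for $\bw$ in an orthonormal basis of that
span. With probability at least $1-6e^{-H_j}$,
\[
    \|\bDelta\|_2\lesssim_fR_j,\qquad
    \|\bQ\bA^\top\bDelta\|_2\lesssim_fR_j\sqrt{H_j}.
\]
The vector $\bDelta$ is determined by $\bA\bQ$ and the links, so the
derivation of \eqref{cond} applies to it unchanged. Hence, with
probability at least $1-7e^{-3jd}$,
\[
    \sup_{\bv\in\calV}\langle\bDelta,\bA\bv\rangle
    \lesssim_fR_j\sqrt{H_j}\lesssim2^{-j/8}\sqrt{jdm}+jd.
\]
Take a union bound over all $j\ge2$ and $\bp\in\calS_j$, and apply Lemma
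\ref{lem:fixed} with $H=3d$ to each point of $\calS_1$. The probability
of failure is at most $\sum_{j\ge1}7e^{-jd}\lesssim e^{-d}$. Summing
along the chain from $\calS_J$ to $\calS_1$ shows that the left side of
\eqref{goal} is $\lesssim_f\sqrt{dm}+J^2d\lesssim\sqrt{dm}$. \qed

\section{Technical Lemmas}\label{app:tools}
The matrix $\bA$ is as in Assumption \ref{as:model}.

\begin{lemma}[{\cite[Theorems 5.6 and 2.10]{BLM}}]\label{lem:conc}
Let $H>0$.
\begin{itemize}
    \item (Gaussian concentration) If $F$ is $L$-Lipschitz, then
    $F(\bg)\le\E F(\bg)+L\sqrt{2H}$ with probability at least
    $1-e^{-H}$.
    \item (Bernstein) Let $Y_1,\dots,Y_m$ be independent, with
    $\E|Y_i|^q\le q!\,vb^{q-2}$ for all integers $q\ge2$. Then
    $|\sum_i(Y_i-\E Y_i)|\lesssim\sqrt{mvH}+bH$ with probability at
    least $1-2e^{-H}$.
\end{itemize}
\end{lemma}

\begin{lemma}[Chevet {\cite{Che}}; see {\cite[Section 8.7]{Ver}}]
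\label{lem:chevet}
Let $\calT\subset R\Ball$, $\calZ\subset R'\mathbb B_2^m$ and $u>0$. With
probability at least $1-e^{-u^2/2}$,
\[
    \sup_{\bz\in\calZ}\sup_{\bv\in\calT}\langle\bz,\bA\bv\rangle
    \le\sqrt2\big(R'\omega(\calT)+R\,\omega(\calZ)\big)+RR'u.
\]
\end{lemma}
In this form, the lemma is the Sudakov--Fernique comparison
\cite[Theorem 7.2.11]{Ver} with the process
$\sqrt2(R'\langle\bg,\bv\rangle+R\langle\bg',\bz\rangle)$, for
independent standard Gaussian vectors $\bg,\bg'$, followed by Gaussian
concentration.

\begin{lemma}[Gordon]\label{lem:gordon}
If $0\in\calT\subset\Ball$ and $m\ge C\omega^2(\calT)$, then $\bA$ is a
near-isometry on $\calT$ with probability at least $1-Ce^{-cm}$.
\end{lemma}
\begin{proof}
Gordon's theorem (\cite{Gor}; see \cite[Theorem 1.2]{ORS2}) states that,
for a set $\calT_0$ of unit vectors and $\bg\sim N(0,\bI_m)$, with
probability at least $1-2e^{-u^2/2}$,
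\[
    \sup_{\bv\in\calT_0}\big|\|\bA\bv\|_2-\E\|\bg\|_2\big|
    \le\omega(\calT_0)+u.
\]
Here $\sqrt m-1\le\E\|\bg\|_2\le\sqrt m$. To pass from the sphere to the
ball, we may assume that $m$ is large. Append an independent column
$\bg$ to $\bA$, and apply the theorem with $u=c\sqrt m$ to the unit
vectors
\[
    \Big(\bv,\pm\sqrt{1-\|\bv\|_2^2}\Big),\qquad
    \bv\in\tfrac12(\calT+\calT)\cup\tfrac12(\calT-\calT).
\]
They form a set of width at most $2\omega(\calT)+1$. Averaging the
squared norms of their images over the two signs shows that
$\|\bA\bv\|_2^2+(1-\|\bv\|_2^2)\|\bg\|_2^2$ is within $m/32$ of $m$.
Comparing with $\bv=0$ gives
$|m^{-1}\|\bA\bv\|_2^2-\|\bv\|_2^2|\le1/16$ for all these $\bv$. The
claim follows by polarization.
\end{proof}

\end{document}
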